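\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, hyperref}
\usepackage{microtype, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}

\title{Linear codes near the generalized Singleton bound\\ need exponential alphabets at every list size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the alphabet size of list-decodable codes that come within $\eps$ of the generalized Singleton bound. Alrabiah, Guruswami and Li showed that it is exponential in $1/\eps$ for each fixed list size $L \ge 2$, with a constant in the exponent that decays exponentially with $L$. We remove the dependence on $L$ for linear codes, and more generally for group codes. For arbitrary codes we obtain the weaker bound $2^{\Omega(\log(1/\eps)/\sqrt{\eps})}$, again uniformly in $L$.
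\end{abstract}

\section{Introduction} \label{sec:introduction}

List decoding, which goes back to Elias~\cite{E57} and Wozencraft~\cite{W}, lets a code tolerate more errors by allowing the decoder to name several candidates for the transmitted word. Let $\Sigma$ be an alphabet of size $q \ge 2$. A code $C \subseteq \Sigma^n$ is $(\rho,L)$-\emph{list-decodable} if every Hamming ball of radius $\rho n$ contains at most $L$ codewords, and its \emph{rate} is $\frac{1}{n}\log_q |C|$.

Shangguan and Tamo~\cite{ST} proved that a $(\rho,L)$-list-decodable code of rate $R$ satisfies $\rho \le \frac{L}{L+1}(1-R)+o(1)$. This is known as the generalized Singleton bound. Brakensiek, Gopi and Makam~\cite{BGM} showed that generic Reed--Solomon codes attain it. It is also approached by random Reed--Solomon codes over fields of linear size and by random linear codes~\cite{AGGLZ}, by folded Reed--Solomon and multiplicity codes (Chen and Zhang~\cite{CZ}), and by codes built from expanders (Jeronimo, Mittal, Srivastava and Tulsiani~\cite{JMST}). We measure the distance from the bound as follows.

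\begin{definition} \label{def:code}
A code $C \subseteq \Sigma^n$ is an $(R,L,\eps)$-\emph{code} if its rate is at least $R$ and it is $(\rho,L)$-list-decodable for $\rho = \frac{L}{L+1}(1-R-\eps)$.
\end{definition}

How large must the alphabet of a long $(R,L,\eps)$-code be, when $R$ is fixed and $\eps$ is small? Write $\log$ for the logarithm to base $2$, and let $h(x) = -x\log x-(1-x)\log(1-x)$. By the random coding bound of Elias~\cite{E91}, such codes exist as soon as
\begin{equation} \label{eq:random}
\log q > \frac{L+1}{L}\cdot\frac{h(\rho)}{\eps}.
\end{equation}
Thus $2^{O(1/\eps)}$ symbols suffice, whatever the list size. For $L=1$ algebra does far better, since the algebraic geometry codes of Tsfasman, Vl\u{a}du\c{t} and Zink~\cite{TVZ} need only $O(1/\eps^2)$ symbols.

Building on work of Brakensiek, Dhar and Gopi~\cite{BDG}, Alrabiah, Guruswami and Li~\cite{AGL} showed that no such saving is possible for a fixed $L \ge 2$. They proved that $\log q \ge \alpha_{L,R}/\eps$ for some $\alpha_{L,R}>0$. Their argument rests on a gain of $\rho^L/(2L)$ in the relative distance, and the constant it yields decays exponentially with $L$. They also observed that comparing volumes gives $\log q = \Omega_R(\min\{L,1/\eps\})$. When $L$ is a large constant multiple of $\log(1/\eps)$, neither bound makes $q$ more than polynomial in $1/\eps$. This leaves open whether $\log q = \Omega_R(1/\eps)$ holds with a constant independent of $L$, or whether algebraic codes regain their advantage once the list is allowed to grow.

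We settle this question for linear codes. In fact we treat all \emph{group codes}, meaning that $\Sigma$ is a finite group and $C$ is a subgroup of $\Sigma^n$. Besides linear codes, this class contains the additive codes, such as folded Reed--Solomon and multiplicity codes. For arbitrary codes we do not settle the question, but we prove a bound which is exponential in a power of $1/\eps$.

\begin{theorem} \label{thm:main}
For every $0<R<1$ there is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, $L \ge 2$ and $n \ge \eps^{-1}\log L$, and let $C$ be an $(R,L,\eps)$-code of length $n$ over an alphabet of size $q$.
\begin{itemize}
\item[(a)] If $C$ is a group code, then
\[ \log q \ge \frac{h(R)}{300\,\eps}. \]
\item[(b)] With no assumption on the structure of $C$,
\[ \log q \ge \frac{\min\{R,1-R\}}{600}\cdot\frac{\log(1/\eps)}{\sqrt{\eps}}. \]
\end{itemize}
\end{theorem}

As $L \to \infty$ and $\eps \to 0$, the right-hand side of~\eqref{eq:random} is $(1+o(1))h(R)/\eps$. Part~(a) therefore matches the random coding bound for long lists in its dependence on both $\eps$ and $R$. We have not tried to optimize the numerical constants.

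Like the proofs in~\cite{BDG,AGL}, ours takes a partial word, finds exponentially many codewords that agree with it on about $Rn$ coordinates, and applies the pigeonhole principle to them on a short block of unused coordinates. In~\cite{AGL} the partial word is a piece of one codeword. Since all members of a list have to be close to the center, this piece can have only about $(R+\frac{1-R}{L+1})n$ coordinates, which leaves little room for choice when $L$ is large. We glue the partial word together from up to $(L+1)/2$ codewords, so that its length exceeds $Rn$ by a constant fraction of $n$. It is then no longer clear that its projections are projections of codewords, and this is where the group structure enters.

The need to balance the distances is particular to ordinary list decoding. It disappears for the stronger average-radius notion, where the center may stay close to a single codeword. A similar contrast occurs over a fixed alphabet. There the order of the list size needed near capacity was recently determined for the average-radius notion by Zhang and Shangguan~\cite{ZS}, improving on Guruswami and Narayanan~\cite{GN}, while the ordinary version remains open.

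Section~\ref{sec:proof} contains the proof of part~(a). In Section~\ref{sec:arbitrary} we prove a bound for arbitrary codes which improves $\alpha_{L,R}$ to $\Omega_R(\frac{\log L}{L})$ and implies part~(b). In Section~\ref{sec:without} we return to the general question, and answer it for codes with full projections, a class that includes the nonlinear MDS codes.

\section{Proof of Theorem~\ref{thm:main}(a)} \label{sec:proof}

Until the last step of this section, $C$ is an arbitrary $(R,L,\eps)$-code with $L \ge 2$ and $n \ge \eps^{-1}\log L$. We fix $R$ and assume that $\eps$ is small enough in terms of $R$. The notation $o(\cdot)$ refers to $\eps \to 0$, and is uniform in $n$, $L$ and $q$. Note that $n \ge 1/\eps$. For $T \subseteq [n]$ we write $x_T$ for the projection of a word $x$ on $T$, and $C_T = \{x_T:\, x \in C\}$. We also write $r^+ = \max\{r,0\}$.

\paragraph{The parameters.}
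Put
\[ u = \lceil \eps n \rceil, \qquad s = 9u, \qquad K = \lceil (R+\eps)n \rceil + 1, \qquad a = K-s, \qquad b = \Big\lfloor \frac{n-K}{L+1} \Big\rfloor. \]
Since $\eps n \ge \log L \ge 1$ and $K \le Rn+3u$, we have
\begin{equation} \label{eq:basic}
u \le 2\eps n, \qquad L \le q^u, \qquad |C| \ge q^{K-3u} = q^{a+6u}.
\end{equation}
In particular $s = o(n)$, and both $a$ and $K$ are $(R+o(1))n$. Moreover,
\[ K+b \ge K + \frac{n-K-L}{L+1} = \frac{n+L(K-1)}{L+1} \ge \frac{n+L(R+\eps)n}{L+1} = n-\rho n. \]
So list-decodability gives the following property.
\begin{itemize}
\item[($*$)] No word of $\Sigma^n$ agrees with each of $L+1$ distinct codewords in $K+b$ or more coordinates.
\end{itemize}

As in the proof of the generalized Singleton bound, it follows that at most $L$ codewords share a projection on any $K$ coordinates. Indeed, given $L+1$ such codewords, we could let a word copy their common projection, and then copy each of them on its own set of $b$ further coordinates. Hence at most $Lq^s$ codewords share a projection on any $a$ coordinates, and by~\eqref{eq:basic},
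\begin{equation} \label{eq:dense}
|C_T| \ge \frac{|C|}{Lq^s} \ge q^{a-4u} \qquad \textrm{whenever } |T| = a.
\end{equation}

\paragraph{Counting rich sets.}
We shall work with partial words $y \in \Sigma^D$, where $D \subseteq [n]$. Agreements with such a word are counted in $D$ only.

\begin{definition} \label{def:anchored}
Let $y \in \Sigma^D$. An $a$-element set $T \subseteq D$ is \emph{rich} for $y$ if more than $L$ codewords $x$ satisfy $x_T = y_T$. The word $y$ is \emph{anchored} if for some $1 \le m \le L$ there are $m$ distinct codewords, called its anchors, each agreeing with $y$ in at least $K+b$ coordinates, and
\begin{equation} \label{eq:room}
|D| + 3s + (L+1-m)(b-2s)^+ \le n.
\end{equation}
\end{definition}

\begin{lemma} \label{lem:rich}
An anchored word has at most $q^{28u}\binom{n}{3s}$ rich sets.
\end{lemma}

\begin{proof}
Let $y \in \Sigma^D$ be anchored, with $m$ anchors. By~\eqref{eq:room} we can fix a set $F \subseteq [n]\setminus D$ of size $3s$.

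We claim that for every extension $z$ of $y$ to $D \cup F$, at most $L$ codewords agree with $z$ in $K+2s$ or more coordinates. Otherwise, we can choose $L+1-m$ such codewords which are not anchors. By~\eqref{eq:room} we can assign to them pairwise disjoint sets of $(b-2s)^+$ coordinates outside $D \cup F$. Extend $z$ by copying each of these codewords on its set, and fill the remaining coordinates arbitrarily. The resulting word has at least $K+b$ agreements with each chosen codeword and with each anchor, contradicting~($*$).

Let $X$ be the set of codewords agreeing with $y$ in at least $a$ coordinates. If $L+1$ members of $X$ had the same projection on $F$, then extending $y$ by this projection would give each of them $a+3s = K+2s$ agreements, contrary to the claim. Therefore $|X| \le Lq^{3s} \le q^{28u}$.

The claim also shows that at most $L$ codewords agree with $y$ itself in $a+3s$ or more coordinates. So for every rich set $T$ there is a codeword which agrees with $y$ on $T$ and has fewer than $a+3s$ agreements with $y$ altogether. This codeword belongs to $X$, and it serves at most $\binom{a+3s}{a} \le \binom{n}{3s}$ sets $T$. The lemma follows.
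\end{proof}

\paragraph{Gluing codewords.}
Let
\[ m = \Big\lfloor \frac{n-K}{2(b+s)} \Big\rfloor. \]
As $L \ge 2$ and $s = o(n)$, we have $b+s \le \frac{n-K}{2}$, so $m \ge 1$. As $b+s > \frac{n-K}{L+1}$, we have $m \le \frac{L+1}{2}$. Rounding down a number which is at least $1$ loses at most half of it, and thus
\begin{equation} \label{eq:length}
\frac{n-K}{4} \le m(b+s) \le \frac{n-K}{2}.
\end{equation}
Fix pairwise disjoint sets $A, B_1,\ldots,B_m \subseteq [n]$ with $|A| = a$ and $|B_j| = b+s$, and let $D$ be their union. Given codewords $x^{(1)},\ldots,x^{(m)}$ with a common projection on $A$, their \emph{gluing} is the word $y \in \Sigma^D$ which equals this projection on $A$ and equals $x^{(j)}$ on $B_j$ for every $j$.

\begin{lemma} \label{lem:gluing}
Suppose that some gluing of $m$ distinct codewords has at least $q^{-5u}\binom{|D|}{a}$ rich sets. Then $\log q \ge \frac{h(R)}{300\eps}$.
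\end{lemma}

\begin{proof}
We first check that the gluing $y$ is anchored. Each of the $m$ codewords agrees with $y$ in at least $a+b+s = K+b$ coordinates. If $b \le 2s$, then by~\eqref{eq:length} the left-hand side of~\eqref{eq:room} is at most $K+2s+\frac{n-K}{2} \le n$. If $b > 2s$, write $m' = L+1-m$. Then $m' \ge m$, and $m' \ge 2$ because $L \ge 2$. The left-hand side of~\eqref{eq:room} equals
\[ K-s+m(b+s)+3s+m'(b-2s) = K+(L+1)b+(m+2-2m')s \le n. \]

Lemma~\ref{lem:rich} now gives
\[ \binom{|D|}{a} \le q^{33u}\binom{n}{3s} \le q^{66\eps n}\,2^{o(n)}. \]
On the other hand, $\binom{i+j}{i}$ is nondecreasing in both $i$ and $j$. Hence, by~\eqref{eq:length} and Stirling's formula,
\[ \binom{|D|}{a} \ge \binom{\lfloor a/4 \rfloor + \lfloor (n-K)/4 \rfloor}{\lfloor a/4 \rfloor} = 2^{(h(R)/4+o(1))n}. \]
Comparing the two estimates we get $264\,\eps\log q \ge h(R)-o(1)$, which suffices.
\end{proof}

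\paragraph{Using the group.}
Assume now that $C$ is a subgroup of $\Sigma^n$. Let $N$ be the kernel of the projection of $C$ on $A$. By~\eqref{eq:basic}, $|N| \ge |C|/q^a \ge q^{6u}$. Choose $x^{(1)},\ldots,x^{(m)} \in N$ uniformly and independently, and let $y$ be their gluing.

Fix an $a$-element set $T \subseteq D$. Every entry of $y$ is either the identity element or a prescribed entry of a prescribed $x^{(j)}$. Therefore the map
\[ (x^{(1)},\ldots,x^{(m)}) \mapsto y_T \]
is a homomorphism from $N^m$ to $\Sigma^T$. By~\eqref{eq:dense}, $C_T$ is a subgroup of $\Sigma^T$ of index at most $q^{4u}$. Taking the preimage under a homomorphism does not increase the index, so
\[ \Pr(y_T \in C_T) \ge q^{-4u}. \]
When $y_T \in C_T$, the codewords with this projection form a coset of size $|C|/|C_T| \ge q^{6u} > L$, and so $T$ is rich for $y$.

The probability that two of the chosen codewords coincide is at most
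\[ \binom{m}{2}\frac{1}{|N|} \le \frac{1}{2}L^2q^{-6u} \le \frac{1}{2}q^{-4u}. \]
Thus, for each $T$, with probability at least $\frac{1}{2}q^{-4u} \ge q^{-5u}$ the chosen codewords are distinct and $T$ is rich. Summing over $T$, we find $m$ distinct codewords whose gluing has at least $q^{-5u}\binom{|D|}{a}$ rich sets. Lemma~\ref{lem:gluing} completes the proof. \hspace{\stretch{1}}$\square$

\section{Bounds for arbitrary codes} \label{sec:arbitrary}

Without a group structure we use a single anchor, as in~\cite{AGL}. Rich sets are then plentiful, because few codewords can be nearly determined by a short projection. This count is familiar from the study of cover-free and related families (see Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}, and Alon and Holzman~\cite{AH}). We gain over~\cite{AGL} in two ways. Lemma~\ref{lem:rich} needs no information on the minimum distance, and the anchor may be copied on an extra $\Omega(L\eps n)$ coordinates, as long as they are available.

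Let $g(x) = x\log(1+\frac{1}{x})$, an increasing function of $x>0$.

\begin{theorem} \label{thm:arbitrary}
Under the assumptions of Theorem~\ref{thm:main}, every $(R,L,\eps)$-code satisfies
\[ \log q \ge \frac{\min\{R,1-R\}}{300}\cdot\frac{g(\delta)}{\eps}, \qquad \textrm{where } \delta = \min\Big\{1,\ \frac{1}{L}+L\eps\Big\}. \]
\end{theorem}

\begin{proof}
We keep the parameters $u,s,K,a,b$ of Section~\ref{sec:proof}, and put $\beta = \frac{1}{2}\min\{R,1-R\}$. This time let $D \subseteq [n]$ be any set of size
\[ |D| = n-3s-L(b-2s)^+. \]
We claim that
\begin{equation} \label{eq:single}
|D| \ge K+b \qquad \textrm{and} \qquad |D|-a \ge \beta\delta n.
\end{equation}
If $b \le 2s$, then $|D| = (1-o(1))n$ and $K+b = (R+o(1))n$, so both inequalities hold. If $b>2s$, then $n \ge K+(L+1)b$ gives $|D| \ge K+b+(2L-3)s$. This proves the first inequality. Using $n-K \ge \frac{3}{4}(1-R)n$ and $L \ge 2$, it also gives
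\[ |D|-a \ge (b+s)+(2L-3)s \ge \frac{n-K}{L+1}+L\eps n \ge \frac{(1-R)n}{2L}+L\eps n \ge \beta\delta n. \]

By the choice of $|D|$ and the first inequality in~\eqref{eq:single}, for every $x \in C$ the word $x_D$ is anchored, with $x$ as its only anchor. Fix an $a$-element set $T \subseteq D$. There are $q^a$ possible projections on $T$, so the number of codewords $x$ such that $T$ is not rich for $x_D$ is at most $Lq^a$. By~\eqref{eq:basic} this is at most $|C|/2$. Averaging over $T$, we find a codeword $x$ such that at least half of the $a$-element subsets of $D$ are rich for $x_D$. By Lemma~\ref{lem:rich},
\[ \binom{|D|}{a} \le 2q^{28u}\binom{n}{3s} \le q^{58\eps n}\,2^{h(54\eps)n}. \]

Write $d = |D|-a$. Then $\binom{a+d}{d} \ge (1+\frac{a}{d})^d$, and the latter expression increases with both $a$ and $d$. Since $a \ge \beta n$ and $d \ge \beta\delta n$, we obtain $\log\binom{|D|}{a} \ge \beta g(\delta)n$. Hence
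\[ 58\,\eps\log q \ge \beta g(\delta)-h(54\eps). \]
Finally, $\frac{1}{L}+L\eps \ge 2\sqrt{\eps}$, and so
\begin{equation} \label{eq:g}
g(\delta) \ge g(\sqrt{\eps}) \ge \frac{1}{2}\sqrt{\eps}\,\log\frac{1}{\eps}.
\end{equation}
As $h(54\eps) = O(\eps\log\frac{1}{\eps})$, for small $\eps$ we have $h(54\eps) \le \frac{1}{2}\beta g(\delta)$. This gives $232\,\eps\log q \ge \min\{R,1-R\}\,g(\delta)$, as required.
\end{proof}

Substituting~\eqref{eq:g} in Theorem~\ref{thm:arbitrary} proves Theorem~\ref{thm:main}(b). Using $\delta \ge 1/L$ instead, we get $\log q = \Omega_R(\frac{\log L}{L\eps})$.

\section{Dispensing with the group} \label{sec:without}

Theorem~\ref{thm:arbitrary} has the right order of magnitude when $L$ is bounded and when $L = \Omega(1/\eps)$, the two cases covered in~\cite{AGL}. It is weakest when $L$ is close to $1/\sqrt{\eps}$. We expect that this loss comes from the method.

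\begin{conjecture} \label{con:general}
For every $0<R<1$ there is $c_R>0$ such that, for all small enough $\eps>0$ and all $L \ge 2$, every sufficiently long $(R,L,\eps)$-code satisfies $\log q \ge c_R/\eps$.
\end{conjecture}

Only the last step of Section~\ref{sec:proof} used the group. In any $(R,L,\eps)$-code the set $C_T$ has density at least $q^{-4u}$ in $\Sigma^T$, but we see no way to prevent the gluings from missing it. This cannot happen if $C_T$ is all of $\Sigma^T$, which gives the conjectured bound for another class of codes.

\begin{theorem} \label{thm:full}
Under the assumptions of Theorem~\ref{thm:main}, suppose that $C_S = \Sigma^S$ for every set $S$ of $\lfloor (R-\eps)n \rfloor$ coordinates. Then $\log q \ge \frac{h(R)}{300\eps}$.
\end{theorem}

\begin{proof}
We have $a \le Rn-6u$ and $\lfloor (R-\eps)n \rfloor \ge Rn-2u$. So every word on $a$ coordinates is the projection of at least $q^{4u}>L$ codewords. In particular, in the notation of Lemma~\ref{lem:gluing}, there are $m$ distinct codewords with a common projection on $A$, and every $a$-element subset of $D$ is rich for their gluing. The lemma gives the result.
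\end{proof}

An MDS code of size $q^k$ projects onto every set of $k$ coordinates, whether or not it is linear. Hence Conjecture~\ref{con:general} holds for all MDS codes, and more generally for all orthogonal arrays of strength at least $(R-\eps)n$.

\begin{thebibliography}{99}

\bibitem{AH} N. Alon and R. Holzman, Near-sunflowers and focal families, \emph{Israel J. Math.} 256 (2023).

\bibitem{AGGLZ} O. Alrabiah, Z. Guo, V. Guruswami, R. Li and Z. Zhang, Random Reed--Solomon codes achieve list-decoding capacity with linear-sized alphabets, \emph{Advances in Combinatorics} 2025:8; arXiv:2304.09445.

\bibitem{AGL} O. Alrabiah, V. Guruswami and R. Li, AG codes have no list-decoding friends: approaching the generalized Singleton bound requires exponential alphabets, \emph{Proc. SODA} 2024; arXiv:2308.13424.

\bibitem{BDG} J. Brakensiek, M. Dhar and S. Gopi, Improved field size bounds for higher order MDS codes, \emph{Proc. ISIT} 2023.

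\bibitem{BGM} J. Brakensiek, S. Gopi and V. Makam, Generic Reed--Solomon codes achieve list-decoding capacity, \emph{Proc. STOC} 2023.

\bibitem{CZ} Y. Chen and Z. Zhang, Explicit folded Reed--Solomon and multiplicity codes achieve relaxed generalized Singleton bounds, \emph{Proc. STOC} 2025.

\bibitem{E57} P. Elias, List decoding for noisy channels, \emph{IRE WESCON Convention Record}, Part 2, 1957.

\bibitem{E91} P. Elias, Error-correcting codes for list decoding, \emph{IEEE Trans. Inform. Theory} 37 (1991), 5--12.

\bibitem{EFF} P. Erd\H{o}s, P. Frankl and Z. F\"uredi, Families of finite sets in which no set is covered by the union of $r$ others, \emph{Israel J. Math.} 51 (1985), 79--89.

\bibitem{GN} V. Guruswami and S. Narayanan, Combinatorial limitations of average-radius list-decoding, \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem{JMST} F. G. Jeronimo, T. Mittal, S. Srivastava and M. Tulsiani, Explicit codes approaching generalized Singleton bound using expanders, arXiv:2502.07308.

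\bibitem{ST} C. Shangguan and I. Tamo, Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius, \emph{Proc. STOC} 2020.

\bibitem{TVZ} M. A. Tsfasman, S. G. Vl\u{a}du\c{t} and Th. Zink, Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound, \emph{Math. Nachr.} 109 (1982), 21--28.

\bibitem{W} J. M. Wozencraft, List decoding, \emph{Quarterly Progress Report, Research Laboratory of Electronics, MIT} 48 (1958), 90--95.

\bibitem{ZS} C. Zhang and C. Shangguan, Optimal list sizes for average-radius list-decoding, arXiv:2612.44914.

\end{thebibliography}

\end{document}
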